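\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
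\numberwithin{equation}{section}
\title[Surface restrictions via non-concentration]{Surface restrictions of Maass forms on $\mathrm{SL}(2,\mathbb{C})$ via non-concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a Hecke--Maass form of norm one and spectral parameter $\lambda$ on a compact congruence hyperbolic $3$-manifold, and let $Y$ be a totally geodesic disc of radius one. Hou proved that $\|\psi|_Y\|_{L^2(Y)}\ll\lambda^{1/4-1/1220+\epsilon}$.

We give a short proof, with $1/688$ in place of $1/1220$. A one-variable inequality bounds the restriction by the mass of $\psi$ within distance $\lambda^{-1/2}$ of $Y$. That mass is estimated with Hecke operators alone, by a quantitative form of the induction on dimension of Shem-Tov and Silberman. No pretrace formula, wave packet decomposition or stationary phase is needed.

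We also reprove Hou's Kakeya--Nikodym bound, and use it to raise the saving to $1/136$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $\psi$ be an $L^2$-normalized Laplace eigenfunction of large frequency $\lambda$ on a compact Riemannian manifold. Its concentration can be measured by its $L^p$-norms, for which the universal bounds are due to Sogge \cite{Sog88}, or by its restrictions to submanifolds. For a hypersurface $\Sigma$, Burq, G\'erard and Tzvetkov \cite{BGT} proved
\begin{align}\label{local bound}
\|\psi|_\Sigma\|_{L^2(\Sigma)}\ll\lambda^{1/4}.
\end{align}
This is attained on the equator of a round sphere. Curvature hypotheses lead to logarithmic gains in some cases; see for instance Blair and Sogge \cite{BS18}.

On arithmetic manifolds one can hope to gain a power of $\lambda$. Iwaniec and Sarnak \cite{IS} did so for the sup-norm on arithmetic surfaces, by inserting a Hecke operator, the amplifier, into the pretrace formula. Marshall \cite{Mar} used this method to improve \eqref{local bound} for geodesics on such surfaces. Hou carried it over to totally geodesic surfaces in hyperbolic $3$-manifolds, first for periods \cite{Hou23} and then for $L^2$-norms \cite{Hou}.

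A second method, developed for quantum unique ergodicity, uses the Hecke operators alone to show that $|\psi|^2$ has little mass near a thin set. It goes back to Rudnick and Sarnak \cite{RS} and Bourgain and Lindenstrauss \cite{BL}; see also \cite{BrL,SV}. Shem-Tov and Silberman \cite{SS} applied it to closed totally geodesic surfaces in hyperbolic $3$-manifolds. By an induction on dimension, they showed that the mass of a shrinking neighborhood tends to zero. In this paper we prove such a statement with a power rate, uniformly over all planes, and deduce Hou's restriction theorem from it.

\subsection{Restrictions to hyperbolic surfaces}
Let $X=\Gamma\backslash\BH^3$, where $\Gamma\subset\SL(2,\BC)$ is a congruence lattice attached to a quaternion division algebra over a number field $E$ with one complex place. A Hecke--Maass form on $X$ is a joint eigenfunction of the Laplacian and the unramified Hecke operators. Its spectral parameter $\lambda$ is defined by $\Delta\psi+(1+\lambda^2)\psi=0$.

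\begin{theorem}\label{main}
Let $\psi$ be a Hecke--Maass form on $X$ with $\|\psi\|_2=1$ and $\lambda>0$. Let $Y$ be the image in $X$ of a disc of radius $1$ in any totally geodesic plane of $\BH^3$. Then, for every $\epsilon>0$,
\begin{align*}
\|\psi|_Y\|_{L^2(Y)}\ll\lambda^{1/4-1/688+\epsilon},
\end{align*}
with a constant depending only on $X$ and $\epsilon$.
\end{theorem}

This contains \cite[Theorem 1.1]{Hou}, where the saving is $1/1220$. The proof there is written under the standing assumption \cite[\S2.1]{Hou} that
\begin{align}\label{quadratic}
E\text{ is a quadratic extension of a totally real field,}
\end{align}
and that the algebra descends to that field. Sections \ref{sec:restriction}--\ref{sec:induction} give an elementary proof of Theorem \ref{main} under \eqref{quadratic}, and so they replace the whole of that proof. The last two sections are supplements. Section \ref{sec:KN} treats geodesic tubes, and Section \ref{sec:general} removes \eqref{quadratic} by quoting a theorem of Ramakrishnan.

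\subsection{Kakeya--Nikodym norms}
The Kakeya--Nikodym norm of Sogge \cite{Sog11} is the largest $L^2$-norm of $\psi$ on the $\lambda^{-1/2}$-neighborhood of a unit geodesic segment. A power saving for it yields one for $\|\psi\|_p$ when $2<p<4$, by Blair and Sogge \cite{BS17}; see Liu and Xi \cite{LX} for recent progress. Our amplifier also recovers \cite[Theorem 1.2]{Hou}.

\begin{theorem}[Hou]\label{KN}
Let $\psi$ be as in Theorem \ref{main}, and let $\mathscr{T}$ be the $\lambda^{-1/2}$-neighborhood of a unit geodesic segment in $X$. Then $\|\psi\|_{L^2(\mathscr{T})}\ll_{X,\epsilon}\lambda^{-1/20+\epsilon}$.
\end{theorem}

The proof applies to wider tubes too. Feeding the result into the induction sharpens Theorem \ref{main}.

\begin{corollary}\label{sharper}
Theorem \ref{main} holds with $1/136$ in place of $1/688$.
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{main}}
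For $k=0,1,2$, let $M_k(\delta)$ be the largest mass of $|\psi|^2$ in a unit piece of the $\delta$-neighborhood of a point, a geodesic or a plane, respectively.

The first step is the local inequality
\begin{align*}
\|\psi|_Y\|_{L^2(Y)}^2\ll\lambda^{1/2}M_2(3\lambda^{-1/2}).
\end{align*}
Within distance $\lambda^{-1/2}$ of a plane, separation of variables reduces the eigenvalue equation to an ordinary differential equation with constant coefficients, up to an acceptable error. This is our only use of the Laplacian.

The second step bounds $M_k(\delta)$. Let $U$ be one of the sets above. Applying an amplifier to $1_U\psi$ bounds the mass of $U$ in terms of the masses of its intersections with its Hecke translates. An element that is far from stabilizing the core of $U$ gives an intersection close to a subspace of dimension $k-1$, which is handled by induction. The other elements are controlled by Liouville's inequality for their traces. For an amplifier supported on primes up to $N$ we get
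\begin{align*}
M_k(\delta)\ll N^{-1+\epsilon}+N^2M_{k-1}(CN^4\delta)^{1/2},\qquad M_{-1}=0,
\end{align*}
and three applications give $M_2(\delta)\ll\delta^{1/172-\epsilon}$.

Several of these ideas are borrowed. The amplifier is that of \cite{IS}, and applying it to $1_U\psi$ follows Brooks and Lindenstrauss \cite{BrL}. The induction on dimension is from \cite{SS}. So is the use of only one prime from each conjugate pair, which also appears in \cite{Hou23,Hou}. Hou's proof already amplifies twice, along geodesics and along the plane. Our contribution is the reduction to $M_2$, which removes all oscillation from the problem, together with the short counting arguments that make the induction quantitative. No result of these papers is used.

\section{Notation}\label{sec:notation}

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$. Constants may depend on $X$, and on $\epsilon$ when it appears.

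\subsection{Quaternion algebras}
We embed $E$ in $\BC$ by its complex place, and write $\cO$ for its ring of integers and $\Nm(\fa)$ for the norm of an ideal $\fa\subset\cO$. A nonzero $t\in\fa^{-1}$ has $|\Nm_{E/\BQ}(t)|\ge\Nm(\fa)^{-1}$. This gives Liouville's inequality:
\begin{align}\label{Liouville}
|t|\gg\Nm(\fa)^{-1/2}\quad\text{if }0\ne t\in\fa^{-1}\text{ and }|\sigma(t)|\le4\text{ for all real embeddings }\sigma.
\end{align}
Let $B$ be a quaternion division algebra over $E$, ramified at all real places, with a maximal order $\cO_B$. We embed $B$ in $\mathrm{Mat}_2(\BC)$, so that the reduced norm and trace become $\det$ and $\tr$. Put $G=\SL(2,\BC)$ and $B^1=B\cap G$. Then $\det$ does not vanish on $B\setminus\{0\}$, and $|\sigma(\tr\gamma)|\le2$ for $\gamma\in B^1$ and real $\sigma$.

Passing to a fixed finite cover of $X$, we assume that
\begin{align*}
\Gamma=B^1\cap(1+n\cO_B),
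\end{align*}
where the integer $n\ge25$ is divisible by all primes at which $B$ or the original lattice is ramified. None of our constants depends on the embedding of $B$, so we are free to conjugate it by elements of $G$.

\subsection{Hyperbolic space}
The group $G$ acts on $\BR^4$, viewed as the space of Hermitian matrices
\begin{align*}
x=\begin{pmatrix}x_0+x_1&x_2+ix_3\\x_2-ix_3&x_0-x_1\end{pmatrix},
\end{align*}
by $x\mapsto gxg^*$. We write this action simply as $gx$. Then $\BH^3=\{\det x=1,\ x_0>0\}$, with origin $o=(1,0,0,0)$, distance $d$ and open balls $\cB(x,r)$.

For $k=0,1,2$, let $V_k$ be the subspace $x_{k+1}=\dots=x_3=0$, and let $P_k$ be the projection onto these last $3-k$ coordinates. The set $Z_k=\BH^3\cap V_k$ is totally geodesic of dimension $k$, and $|P_kx|=\sinh d(x,Z_k)$. The stabilizers $S_k$ of $Z_k$ in $G$ are
\begin{align*}
S_0=\SU(2),\qquad S_1=\{\text{diagonal or antidiagonal matrices}\},\qquad S_2=\SL(2,\BR)\cup\diag(i,-i)\SL(2,\BR).
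\end{align*}
Their real dimensions are $3$, $2$ and $3$. With $\dist$ denoting the Euclidean distance between matrices, we set
\begin{align*}
\Omega=\{g\in G: d(o,go)\le6\},\qquad \Omega_k(\omega)=\{g\in\Omega:\dist(g,S_k)\le\omega\}.
\end{align*}

A \emph{$(k,\delta)$-set} is a set $U=\{x\in\cB: d(x,Z)<\delta\}$, where $\cB$ is a ball of radius $1$ and $Z$ is a totally geodesic subspace of dimension $k$. If $\delta\le1$, then after conjugating we may assume that $Z=Z_k$ and $U\subset\cB(o,3)$. We then call $U$ \emph{standard}. For standard $U$, the set $U\cap g^{-1}U$ is empty unless $g\in\Omega$.

\subsection{Hecke operators}
Let $R=R^{-1}\subset G$ be bi-invariant under $\Gamma$, with $\Gamma\backslash R$ finite. The operator $f\mapsto\sum_{\gamma\in\Gamma\backslash R}f(\gamma\,\cdot)$ is self-adjoint on $L^2(\Gamma\backslash G)$ and commutes with right translations. By a \emph{Hecke operator} we mean a real linear combination $\cT$ of such operators. Given $\cT$, we write
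\begin{align}\label{kernel}
\cT^2f(x)=\sum_{\gamma\in\Gamma\backslash G}c(\gamma)f(\gamma x),\qquad w(A)=\sum_{\gamma\in A}|c(\gamma)|\quad\text{for }A\subset G.
\end{align}
The first sum is finite, and $c(\gamma^{-1})=c(\gamma)$.

For an ideal $\fa$ prime to $n$, let $R(\fa)$ be the set of $\gamma\in B^1\cap(1+n\fa^{-1}\cO_B)$ whose denominator $\{a\in\cO:a\gamma\in\cO_B\}$ is exactly $\fa$. Let $T(\fa)$ be the associated operator. By strong approximation \cite[Ch.~28]{Voi}, these are the usual unramified Hecke operators of $B^1$. They are multiplicative in coprime ideals. For a prime $\fp$ of norm $q$, the operator $T(\fp^j)$ is the sum over a sphere of radius $2j$ in the $(q+1)$-regular tree. Hence $\#\Gamma\backslash R(\fp^j)\le2q^{2j}$, and
\begin{align}\label{Hecke relations}
T(\fp)^2=T(\fp^2)+(q-1)T(\fp)+q(q+1),\qquad T(\fp^j)^2=\sum_{i=0}^{2j}O(q^{2j-i})\,T(\fp^i).
\end{align}

\subsection{Hecke--Maass forms}
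We regard $\psi$ as a function on $\BH^3$ and write $T(\fa)\psi=\tau(\fa)\psi$. We may assume that $\psi$ is real, by taking real and imaginary parts, and that $\lambda$ is large, since the spectrum is discrete. Put
\begin{align*}
\mu(A)=\int_A\psi^2,\qquad M_k(\delta)=\sup\{\mu(U): U\text{ is a }(k,\delta)\text{-set}\},\qquad M_{-1}=0.
\end{align*}
Let $A^\delta$ be the $\delta$-neighborhood of a bounded set $A$. Multiply the eigenvalue equation by $\phi^2\psi$, where $\phi=\max(0,1-d(\cdot,A)/\delta)$, and integrate by parts. This gives Caccioppoli's inequality
\begin{align}\label{Caccioppoli}
\int_A|\nabla\psi|^2\ll\lambda^2\mu(A^\delta)\qquad\text{for }\delta\ge\lambda^{-1}.
\end{align}

\section{\texorpdfstring{$L^2$}{L2}-norms of surface restrictions}\label{sec:restriction}

\subsection{Main estimates}
Since $688=4\cdot172$, Theorem \ref{main} is an immediate consequence of the next two propositions.

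\begin{proposition}\label{local}
We have $\|\psi|_Y\|_{L^2(Y)}^2\ll\lambda^{1/2}M_2(3\lambda^{-1/2})$.
\end{proposition}

\begin{proposition}\label{nonconcentration}
For $0<\delta\le1$ we have
\begin{align*}
M_0(\delta)\ll\delta^{1/4-\epsilon},\qquad M_1(\delta)\ll\delta^{1/28-\epsilon},\qquad M_2(\delta)\ll\delta^{1/172-\epsilon}.
\end{align*}
\end{proposition}

We prove the first now. The proof of the second is completed in Section \ref{sec:induction}.

\subsection{The local estimate}

\begin{lemma}\label{ODE}
For $h>0$, $\kappa\in\BR$ and $f\in C^2[-h,h]$ we have, with an absolute constant,
\begin{align*}
|f(0)|^2\ll h^{-1}\int_{-h}^h|f|^2+h^3\int_{-h}^h|f''+\kappa f|^2.
\end{align*}
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. Let $\zeta^2=\kappa+i$ with $\operatorname{Im}\zeta>0$, and put $\Phi(s)=e^{i\zeta|s|}/(2i\zeta)$. Then $\Phi''+\zeta^2\Phi$ is the Dirac mass at $0$, and $|\Phi|,|\Phi'|\le1/2$ because $|\zeta|\ge1$. Fix $\phi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Integration by parts gives
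\begin{align*}
f(0)=\int(f''+\kappa f)\,\phi\Phi-\int f\,(2\phi'\Phi'+\phi''\Phi-i\phi\Phi),
\end{align*}
and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $D_1\subset D_2$ be concentric discs of radii $1$ and $2$ in a plane $Z$, such that $D_1$ maps onto $Y$. Describe a point of $\BH^3$ by its nearest point $z\in Z$ and its signed distance $r$ from $Z$, and define $s$ by $\tan s=\sinh r$. The metric and the Laplacian are
\begin{align*}
dr^2+\cosh^2r\,g_Z=\sec^2s\,(ds^2+g_Z),\qquad \Delta=\cos^2s\,(\partial_s^2+\tan s\,\partial_s+\Delta_Z).
\end{align*}
Therefore $v=(\sec s)^{1/2}\psi$ satisfies
\begin{align*}
\partial_s^2v+\Delta_Zv+\left((\lambda^2+\tfrac14)\sec^2s+\tfrac14\right)v=0.
\end{align*}
Put $h=\lambda^{-1/2}$. For $|s|\le h$, the coefficient of $v$ is $\lambda^2+O(\lambda)$. Fix $\chi\in C_c^\infty(D_2)$ equal to $1$ on $D_1$, and set
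\begin{align*}
u=\chi(z)v,\qquad F=\partial_s^2u+\Delta_Zu+\lambda^2u.
\end{align*}
Then $|F|\ll\lambda|\psi|+|\nabla\psi|$ on $A=D_2\times[-h,h]$, so $\|F\|_{L^2(A)}^2\ll\lambda^2\mu(A^h)$ by \eqref{Caccioppoli}.

Expand $u$ and $F$ in an orthonormal basis of Dirichlet eigenfunctions of $-\Delta_Z$ on $D_2$, with eigenvalues $\kappa_j$. Their coefficients satisfy $u_j''+(\lambda^2-\kappa_j)u_j=F_j$. Applying Lemma \ref{ODE} and summing over $j$, we obtain
\begin{align*}
\int_{D_1}\psi^2\le\sum_j|u_j(0)|^2\ll h^{-1}\|u\|_{L^2(A)}^2+h^3\|F\|_{L^2(A)}^2\ll\lambda^{1/2}\mu(A^h).
\end{align*}
Finally, $A^h$ is covered by a bounded number of $(2,3h)$-sets.
\end{proof}

\subsection{The amplification inequality}
The case of the unit tangent bundle in the next lemma is needed only in Section \ref{sec:KN}.

\begin{lemma}\label{amplification}
Let $\mathcal{M}$ be $\BH^3$ or its unit tangent bundle. Suppose that $\Psi\in L^2(\Gamma\backslash\mathcal{M})$ is real and that $\cT\Psi=\Psi$ for a Hecke operator $\cT$. Put $\nu(A)=\int_A\Psi^2$. Then, for every bounded measurable $U\subset\mathcal{M}$,
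\begin{align*}
\nu(U)^2\le\|\Psi\|_2^2\sum_{\gamma\in G}|c(\gamma)|\,\nu(U\cap\gamma^{-1}U).
\end{align*}
\end{lemma}
\begin{proof}
Let $f(x)=\sum_{\gamma\in\Gamma}(1_U\Psi)(\gamma x)$. Then $\nu(U)=\langle\Psi,f\rangle=\langle\Psi,\cT f\rangle\le\|\Psi\|_2\|\cT f\|_2$. Unfolding \eqref{kernel} gives
\begin{align*}
\|\cT f\|_2^2=\langle\cT^2f,f\rangle=\sum_{\gamma\in G}c(\gamma)\int_{U\cap\gamma^{-1}U}\Psi(\gamma x)\Psi(x)\,dx.
\end{align*}
The integral is at most $\frac12\nu(U\cap\gamma U)+\frac12\nu(U\cap\gamma^{-1}U)$ in absolute value, and $c(\gamma^{-1})=c(\gamma)$.
\end{proof}

\section{Totally geodesic subspaces of \texorpdfstring{$\BH^3$}{H3}}\label{sec:geometry}

For $g\in G$, consider the linear map $A_k(g)=P_k\circ g|_{V_k}$. It vanishes exactly when $g\in S_k$. Moreover, $g\mapsto A_k(g)$ is a submersion along $S_k$, because every linear map $V_k\to V_k^\perp$ is a block of an element of $\mathfrak{so}(1,3)$. As $\Omega$ is compact, it follows that
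\begin{align}\label{submersion}
\dist(g,S_k)\ll\|A_k(g)\|\qquad\text{for }g\in\Omega.
\end{align}

\begin{lemma}\label{transversality}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<C_0\delta\le\omega\le1$, let $U$ be a standard $(k,\delta)$-set, and let $g\in\Omega\setminus\Omega_k(\omega)$. Then $U\cap g^{-1}U$ is empty if $k=0$, and is contained in a $(k-1,C_0\delta/\omega)$-set if $k=1,2$.
\end{lemma}
\begin{proof}
By \eqref{submersion}, some row of $A_k(g)$ has length $\gg\omega$. Rescale it to a unit vector $(\ell_0,\ell)$ with $\ell=(\ell_1,\dots,\ell_k)$. If $x\in U\cap g^{-1}U$, then $P_kx$ and $P_kgx$ are $O(\delta)$, and hence so is $A_k(g)(x-P_kx)$. In the coordinates $y_i=x_i/x_0$ of the Klein model we therefore have $|y|\le\tanh3<1$ and
\begin{align}\label{Klein}
\ell_0+\ell_1y_1+\dots+\ell_ky_k=O(\delta/\omega),\qquad y_{k+1},\dots,y_3=O(\delta).
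\end{align}
In particular $1\le|\ell_0|+|\ell|\le2|\ell|+O(\delta/\omega)$, so $|\ell|\ge1/3$ if $C_0$ is large. This is impossible for $k=0$.

For $k\ge1$, setting the left-hand sides in \eqref{Klein} equal to zero defines an affine subspace of dimension $k-1$. It does not depend on $x$, and its Euclidean distance from $y$ is $O(\delta/\omega)$. Affine subspaces are totally geodesic in the Klein model, and the Euclidean and hyperbolic metrics are comparable on $|y|\le\tanh4$. The lemma follows for large $C_0$.
\end{proof}

\section{Estimates of Hecke returns}\label{sec:returns}

\subsection{Counting by traces}

\begin{lemma}\label{integral trace}
If $\gamma\in R(\fa)\cap\Omega$ and $\tr\gamma\in\cO$, then $\gamma=1$.
\end{lemma}
\begin{proof}
We have $\tr\gamma-2\in\cO\cap n\fa^{-1}=n\cO$. Also $|\tr\gamma|\le2\cosh3<21$, and the real conjugates of $\tr\gamma$ lie in $[-2,2]$. So all conjugates of the algebraic integer $(\tr\gamma-2)/n$ have modulus less than $1$, and it is zero. Then $\det(\gamma-1)=2-\tr\gamma=0$, which forces $\gamma=1$.
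\end{proof}

Applied to all conjugates of $\Gamma$, the lemma shows that distinct points of a $\Gamma$-orbit are more than $6$ apart. Hence $M_k(\delta)\le1$, and each coset $\Gamma g$ meets $\Omega$ in $O(1)$ elements.

The next lemma says that suitable Hecke operators have no returns at all to a point or a plane.

\begin{lemma}\label{no returns}
Assume \eqref{quadratic}, so that complex conjugation preserves $E$. There is a constant $0<c_0\le1$ such that, if $k\in\{0,2\}$ and $\fa$ is coprime to $\bar\fa$, then $R(\fa)\cap\Omega_k(c_0/\Nm(\fa))\subset\{1\}$.
\end{lemma}
\begin{proof}
Let $\gamma$ lie in this set, and put $t=\tr\gamma\in\fa^{-1}$. Every element of $S_0$ or $S_2$ has real or purely imaginary trace, so one of the numbers $t\pm\bar t$ is $O(c_0/\Nm(\fa))$. This number lies in $(\fa\bar\fa)^{-1}$, and its real conjugates are bounded by $4$. For small $c_0$ it must vanish, by \eqref{Liouville}. Thus $t\in\fa^{-1}\cap\bar\fa^{-1}=\cO$, and Lemma \ref{integral trace} applies.
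\end{proof}

For geodesics a packing argument is enough.

\begin{lemma}\label{packing}
For $H,C\ge1$ and $k=0,1,2$ we have
\begin{align*}
\sum_{\Nm(\fa)\le H}\#\left(R(\fa)\cap\Omega_k(CH^{-1/2})\right)\ll_CH^{(\dim S_k)/2}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\gamma\in R(\fa)$ and $\gamma'\in R(\fa')$ be distinct elements counted on the left. The number $\det(\gamma-\gamma')=2-\tr(\gamma^{-1}\gamma')$ is a nonzero element of $(\fa\fa')^{-1}$, so it has modulus $\gg H^{-1}$ by \eqref{Liouville}. Hence $\|\gamma-\gamma'\|\gg H^{-1/2}$. On the other hand, $\Omega_k(CH^{-1/2})$ is covered by $O_C(H^{(\dim S_k)/2})$ balls of radius $H^{-1/2}$.
\end{proof}

\subsection{The amplifier}
All the arithmetic that we need is contained in the following statement. Recall the weight $w$ from \eqref{kernel}.

\begin{proposition}\label{amplifier}
There is a constant $0<c_0\le1$ such that, for all sufficiently large $N$, some Hecke operator $\cT$ satisfies $\cT\psi=\psi$ and
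\begin{enumerate}
\item[(a)] $w(\Omega)\ll N^4$;
\item[(b)] $w(\Omega_1(CN^{-2}))\ll_CN^{-1+\epsilon}$ for every $C\ge1$;
\item[(c)] $w(\Omega_k(c_0N^{-4}))\ll N^{-1+\epsilon}$ for $k=0,1,2$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof under \eqref{quadratic}]
Above each rational prime $p\le N$ that splits completely in $E$ and does not divide $n$, choose one prime $\fp$ of $E$. The resulting set $\sP$ is disjoint from its complex conjugate. By the Chebotarev density theorem, $L=\#\sP\gg N/\log N$. By the first relation in \eqref{Hecke relations}, for each $\fp\in\sP$ there is $j=j(\fp)\in\{1,2\}$ with $|\tau(\fp^j)|\ge\Nm(\fp)^j/4$. Put
\begin{align*}
\cT=\frac1L\sum_{\fp\in\sP}\frac{T(\fp^j)}{\tau(\fp^j)}.
\end{align*}
Then $\cT\psi=\psi$, and \eqref{Hecke relations} gives
\begin{align}\label{square}
\cT^2=O(L^{-1})\,T(\cO)+\sum_{\fa\ne\cO}O\left(L^{-2}\Nm(\fa)^{-1}\right)T(\fa).
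\end{align}
The sum runs over $O(L^2)$ ideals of norm at most $N^4$. Each has at most two distinct prime factors, and these lie in $\sP$.

Part (a) follows because $\#(R(\fa)\cap\Omega)\ll\#\Gamma\backslash R(\fa)\ll\Nm(\fa)^2$. For (b), split the sum into $O(\log N)$ ranges $H/2<\Nm(\fa)\le H$ with $H\le N^4$. By Lemma \ref{packing}, each range contributes $O_C(L^{-2}H^{-1}\cdot H)$. The total is $O_C(L^{-1}+L^{-2}\log N)$. This proves (b), and with it (c) for $k=1$. For $k=0,2$, Lemma \ref{no returns} shows that only $\gamma=1$ contributes to (c), and $c(1)\ll L^{-1}$.
\end{proof}

\section{Bounds for thin neighborhoods}\label{sec:induction}

\begin{proof}[Proof of Proposition \ref{nonconcentration}]
Since $M_k\le1$, we may assume that $\delta$ is small. Put $C_1=C_0/c_0$. Let $N$ be large with $C_1N^4\delta\le1$, and put $\omega=c_0N^{-4}$. Apply Lemma \ref{amplification} to $\psi$, a standard $(k,\delta)$-set $U$, and the operator of Proposition \ref{amplifier}. For $\gamma\in\Omega_k(\omega)$ we bound $\mu(U\cap\gamma^{-1}U)$ by $\mu(U)$, and for the other $\gamma\in\Omega$ we use Lemma \ref{transversality}. By parts (c) and (a) of the proposition,
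\begin{align*}
\mu(U)^2\ll N^{-1+\epsilon}\mu(U)+N^4M_{k-1}(C_1N^4\delta).
\end{align*}
Consequently
\begin{align}\label{recursion}
M_k(\delta)\ll N^{-1+\epsilon}+N^2M_{k-1}(C_1N^4\delta)^{1/2}.
\end{align}

For $k=0$ the last term vanishes, and $N=(C_1\delta)^{-1/4}$ gives $M_0(\delta)\ll\delta^{1/4-\epsilon}$. Now suppose that $M_{k-1}(\delta)\ll\delta^{1/b-\epsilon}$ for all $\delta$ and $\epsilon$, and take $N=\delta^{-1/(6b+4)}$. Then $N^4\delta=N^{-6b}$, so both terms in \eqref{recursion} are $O(N^{-1+\epsilon})$. Thus $M_k(\delta)\ll\delta^{1/(6b+4)-\epsilon}$. The map $b\mapsto6b+4$ takes $4$ to $28$ and $28$ to $172$.
\end{proof}

This completes the proof of Theorem \ref{main} in the setting of \cite{Hou}.

\section{Kakeya--Nikodym norms}\label{sec:KN}

For tubes that are not too thin, the eigenvalue equation gives a better bound.

\begin{proposition}\label{tubes}
If $\lambda^{-1/2}\le\delta\le1$, then $M_1(\delta)\ll\delta^{1/5-\epsilon}$.
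\end{proposition}

Theorem \ref{KN} is the case $\delta=\lambda^{-1/2}$. Using the proposition in \eqref{recursion} with $b=5$ gives $M_2(\delta)\ll\delta^{1/34-\epsilon}$ in the same range, and Corollary \ref{sharper} then follows from Proposition \ref{local}.

\subsection{Transverse derivatives}
We may assume that $\delta\ge\lambda^{-1/2}$ is small. Let $U$ be a standard $(1,\delta)$-set. The unit vector field
\begin{align*}
e(x)=(x_0^2-x_1^2)^{-1/2}(x_1,x_0,0,0)
\end{align*}
is tangent to $Z_1$ along $Z_1$, and its orthogonal complement is spanned by $\nabla x_2$ and $\nabla x_3$. Let $\nabla^\perp\psi$ be the component of $\nabla\psi$ orthogonal to $e$. The next lemma is an instance of the Rellich--Morawetz multiplier method. It is an averaged form of the bound for Neumann data in \cite{CHT}.

\begin{lemma}\label{Morawetz}
We have $\int_{U^\delta}|\nabla^\perp\psi|^2\ll\delta\lambda^2$.
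\end{lemma}
\begin{proof}
The eigenvalue equation gives $\operatorname{div}(d\psi\otimes d\psi)=\frac14d\Delta(\psi^2)$. Pairing with $\nabla a$ for $a\in C_c^\infty(\BH^3)$, we get
\begin{align*}
4\int\nabla^2a(\nabla\psi,\nabla\psi)=\int\psi^2\,\Delta^2a.
\end{align*}
Take $a=\chi f$, where $f=(\delta^2+x_2^2+x_3^2)^{1/2}$ and $\chi\ge0$ is a fixed cutoff equal to $1$ on $\cB(o,4)$. Then $\Delta^2a\ll\delta^{-3}\le\lambda^2$, and $\nabla^2a=\chi\sum_{i,j=2}^3f_{ij}\,dx_i\otimes dx_j+O(1)$. The matrix $(f_{ij})$ of second partial derivatives has eigenvalues at least $\delta^2f^{-3}$, which is positive everywhere and $\gg\delta^{-1}$ on $U^\delta$. The term $O(1)$ contributes $O(\lambda^2)$, by \eqref{Caccioppoli}.
\end{proof}

\subsection{A lift to the unit tangent bundle}
Translates of a tube that cross in $\BH^3$ become disjoint once directions are recorded. This is why one amplifies in phase space, as in \cite{BL,HH}. A simple average will serve as our microlocal lift. For a unit vector $\xi$ at $x$, let $\Psi(x,\xi)$ be the mean of $\psi$ over the totally geodesic disc with center $x$, normal $\xi$ and radius $\rho$. This construction commutes with $G$, so $\cT\psi=\psi$ implies $\cT\Psi=\Psi$. We give the fibers of all bundles over $\BH^3$ mass one.

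\begin{lemma}\label{lift}
We have $\|\Psi\|_2^2\le4(\lambda\rho)^{-2}$.
\end{lemma}
\begin{proof}
The mean of $\psi$ over the sphere of radius $r$ about $x$ is $\varphi(r)\psi(x)$, where $\varphi(r)=\sin(\lambda r)/(\lambda\sinh r)$. So, for a fixed disc $D$ of radius $\rho$ and area $|D|\ge\pi\rho^2$,
\begin{align*}
\|\Psi\|_2^2=|D|^{-2}\iint_{D\times D}\int_{\Gamma\backslash G}\psi(gy)\psi(gy')\,dg\,dy'dy=|D|^{-2}\iint_{D\times D}\varphi(d(y,y'))\,dy'dy.
\end{align*}
As $D$ is convex, polar coordinates about $y$ turn the integral over $y'$ into $\int_0^{2\pi}\int_0^{r(\theta)}\lambda^{-1}\sin(\lambda r)\,dr\,d\theta$. This is at most $4\pi\lambda^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tubes}]
Let $0<\eta\le1$ be a constant to be fixed below; the implied constants do not depend on it. Put
\begin{align*}
N=\delta^{-1/5},\qquad\omega=N^{-2},\qquad\rho=\eta/(\lambda\omega),\qquad W=\{(x,\xi):x\in U,\ |\xi-e(x)|<\omega\}.
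\end{align*}
Note that $\rho\le\delta\le\omega$, and that the fibers of $W$ over $U$ have measure $\asymp\omega^2$.

Suppose that $(x,\xi)\in W\cap\gamma^{-1}W$. Then $\gamma\in\Omega$, and the vectors $x,\xi,\gamma x,\gamma\xi\in\BR^4$ are within $O(\omega)$ of $V_1$. The projections of $x$ and $\xi$ to $V_1$ form a bounded basis of determinant $1+O(\omega)$, so $\|A_1(\gamma)\|\ll\omega$. By \eqref{submersion}, $\gamma\in\Omega_1(C\omega)$ for an absolute constant $C$. Lemma \ref{amplification}, Proposition \ref{amplifier}(b) and Lemma \ref{lift} now give
\begin{align}\label{mass of lift}
\int_W\Psi^2\le\|\Psi\|_2^2\,w(\Omega_1(C\omega))\ll\eta^{-2}\omega^2N^{-1+\epsilon}.
\end{align}

Next we compare $\Psi$ with $\psi$. For a unit vector $\theta\perp\xi$, let $(x_t,\xi_t,\theta_t)$ be the parallel transport of $(x,\xi,\theta)$ for time $t$ along the geodesic in the direction $\theta$. With $d\theta$ the probability measure on such vectors,
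\begin{align*}
|\Psi(x,\xi)-\psi(x)|^2\le\rho\int_0^\rho\int\langle\nabla\psi(x_t),\theta_t\rangle^2\,d\theta\,dt.
\end{align*}
If $(x,\xi)\in W$ and $t\le\rho$, then $x_t\in U^\delta$ and $|\xi_t-e(x_t)|\ll\omega$. Since $\theta_t\perp\xi_t$, the integrand is $O(|\nabla^\perp\psi|^2+\omega^2|\nabla\psi|^2)$, evaluated at $x_t$. The transport is a right translation on $G$, so it preserves the measure on frames. Integrating over $W$, we find that
\begin{align}\label{comparison}
\int_W|\Psi-\psi|^2\ll\rho^2\omega^2\int_{U^\delta}\left(|\nabla^\perp\psi|^2+\omega^2|\nabla\psi|^2\right)\ll\eta^2\left(\delta+\omega^2M_1(\delta)\right).
\end{align}
The last step uses Lemma \ref{Morawetz}, \eqref{Caccioppoli}, and the fact that $U^{2\delta}$ is covered by boundedly many $(1,\delta)$-sets. (In the upper half-space model with $Z_1$ vertical, take vertical geodesics as their cores.)

Since $\omega^2\mu(U)\ll\int_W\psi^2$ and $\delta\omega^{-2}=N^{-1}=\delta^{1/5}$, the bounds \eqref{mass of lift} and \eqref{comparison} yield
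\begin{align*}
M_1(\delta)\le O(\eta^{-2}\delta^{1/5-\epsilon})+O(\eta^2)M_1(\delta).
\end{align*}
For small $\eta$ the last term is absorbed into the left-hand side.
\end{proof}

\section{General fields with one complex place}\label{sec:general}

Assumption \eqref{quadratic} was used only to prove Proposition \ref{amplifier}. We now prove that proposition for every $E$, after replacing $n$ by a multiple depending only on $X$. This establishes Theorems \ref{main} and \ref{KN} and Corollary \ref{sharper} as stated. In place of Lemma \ref{no returns} we use a second packing argument, which needs the Hecke operators of $B^\times$.

\subsection{Operators of prime determinant}
Call a prime element $\varpi\in\cO$ \emph{admissible} if $\varpi\equiv1\bmod n$ and $\varpi$ is positive at all real places. For a product $m$ of admissible primes, put $R_m=\{\alpha\in1+n\cO_B:\det\alpha=m\}$. Let $T_m$ be the operator attached to $m^{-1/2}R_m\subset G$, with the square roots chosen multiplicatively. By the Hasse--Schilling norm theorem and strong approximation \cite[Chs.~14 and 28]{Voi}, these are the classical Hecke operators. In particular, if $\fp=(\varpi)$ has norm $q$, then $T_\varpi$ has $q+1$ terms, and
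\begin{align}\label{GL2 relations}
T_\varpi T_{\varpi'}=T_{\varpi\varpi'}\quad\text{if }(\varpi')\ne\fp,\qquad T_\varpi^2=T_{\varpi^2}+q=T(\fp)+q+1.
\end{align}

Our hypothesis says only that $\psi$ is an eigenfunction of $T_\varpi^2$. To pass to $T_\varpi$ we quote three results.
\begin{enumerate}
\item[(i)] (Chevalley \cite{Che}.) Every subgroup of finite index in $\cO^\times$ contains all units congruent to $1$ modulo some positive integer.
\item[(ii)] (Jacquet and Langlands \cite{JL}.) For every irreducible automorphic representation of $B^\times(\BA_E)$ of dimension greater than one, there is a cuspidal representation of $\GL(2,\BA_E)$ with the same central character and the same components at the places where $B$ splits.
\item[(iii)] (Ramakrishnan \cite[Theorem 4.1.2]{Ram}.) Two unitary cuspidal representations of $\GL(2,\BA_E)$ whose adjoint lifts agree at almost all places are twists of each other by an idele class character.
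\end{enumerate}

\begin{lemma}\label{GL2 eigenfunction}
After $n$ is replaced by a multiple independent of $\psi$, the form $\psi$ is an eigenfunction of $T_\varpi$ for every admissible $\varpi$.
\end{lemma}
\begin{proof}
By (i), there is a multiple $n_1$ of $n$ such that every unit $\equiv1\bmod n_1$ is the square of a unit $\equiv1\bmod n$. Then $\cO_B^\times\cap(1+n_1\cO_B)\subset\cO^\times\Gamma$. So $\psi$ is a function on the identity component of $B^\times\backslash B^\times(\BA_E)/K_\infty K(n_1)$. Here $K(n_1)$ is the principal congruence subgroup, and $K_\infty$ is the product of $\BC^\times\SU(2)$ and the groups $B_v^\times$ at the real places. Extend $\psi$ by zero to the other components. It remains an eigenfunction of $T(\fp)$ for $\fp\nmid n_1$, since these operators preserve each component.

Decompose this function orthogonally into finitely many nonzero vectors in irreducible automorphic representations $\Pi_i$. None of these is one-dimensional, as the Laplace eigenvalue is nonzero. The Satake parameters $a,a'$ of $\Pi_i$ at $\fp\nmid n_1$ satisfy $q(a/a'+1+a'/a)-1=\tau(\fp)$, so the local adjoint lifts do not depend on $i$. By (ii) and (iii), there are idele class characters $\chi_i$ with $\Pi_{i,\fp}\simeq\Pi_{1,\fp}\otimes\chi_{i,\fp}$ for all $\fp\nmid n_1$, and $\chi_i^2$ is the ratio of the central characters. Thus $\chi_i$ is unramified at the finite places not dividing $n_1$, while $\chi_i^2$ is trivial at infinity and on $1+n_1\cO_v$ for $v\mid n_1$.

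Replace $n$ by $4n_1$, and let $\fp=(\varpi)$ with $\varpi$ admissible. Then $\varpi$ is a square at infinity. By Hensel's lemma it is the square of an element of $1+n_1\cO_v$ for each $v\mid n_1$. Hence $\chi_{i,\fp}(\varpi)=\chi_i(\varpi)=1$. So all the $\Pi_{i,\fp}$ are isomorphic, and $T_\varpi$ acts on all the summands by the same scalar.
\end{proof}

\subsection{The amplifier}

\begin{proof}[Proof of Proposition \ref{amplifier} in general]
By the prime ideal theorem for ray classes, there are $\gg N^2/\log N$ primes $\fp$ of norm $q\in[N^2/2,N^2]$ that have an admissible generator $\varpi$. Put $Q=N^{2/[E:\BQ]}$. By Dirichlet's unit theorem, we may choose $\varpi$ so that all its conjugates have modulus $\asymp Q$. Write $T_\varpi\psi=\tau_\varpi\psi$. By \eqref{GL2 relations}, either $|\tau(\fp)|\ge q/2$ or $\tau_\varpi^2\ge q/2$. So one of these alternatives holds on a set $\sP$ of $L\gg N^{2-\epsilon}$ primes. In each case we prove (a), together with the bound $w(\Omega_k(CN^{-2}))\ll_CN^{-1+\epsilon}$ for all $k$, which contains (b) and (c).

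In the first case, take $\cT=L^{-1}\sum_{\sP}T(\fp)/\tau(\fp)$. Then \eqref{square} holds, again with $O(L^2)$ ideals of norm at most $N^4$, and (a) follows as before. Since $\dim S_k\le3$, Lemma \ref{packing} and a sum over dyadic $H\le N^4$ give
\begin{align*}
w(\Omega_k(CN^{-2}))\ll_CL^{-1}+L^{-2}\sum_HH^{1/2}\ll N^{-2+\epsilon}.
\end{align*}

In the second case, take $\cT=L^{-1}\sum_{\sP}T_\varpi/\tau_\varpi$. Then
\begin{align*}
\cT^2=O(L^{-1})\,T(\cO)+\sum_{m=\varpi\varpi'}O(L^{-2}N^{-2})\,T_m.
\end{align*}
Each $T_m$ has $O(N^4)$ terms, so $w(\Omega)\ll N^2$. Let $\alpha,\alpha'$ be distinct elements of $\bigcup_mR_m$. Then $\det(\alpha-\alpha')$ is a nonzero element of $\cO$. Its real conjugates are $O(Q^2)$, because the reduced norm is a positive definite quadratic form at each real place. Taking the norm to $\BQ$ shows that $|\det(\alpha-\alpha')|\gg Q^2N^{-2}$. Hence the matrices $\alpha/Q$ are $\gg N^{-1}$ apart.

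If $\alpha\in R_m$ and $m^{-1/2}\alpha\in\Omega_k(CN^{-2})$, then $\alpha/Q$ lies within $O_C(N^{-2})$ of the set
\begin{align*}
\{zs:z\in\BC,\ s\in S_k,\ |z|\ll1,\ \|s\|\ll_C1\}.
\end{align*}
This set depends on at most five bounded real parameters, so it is covered by $O_C(N^5)$ balls of radius $N^{-1}$. There are therefore $O_C(N^5)$ such $\alpha$ in all, and
\begin{equation*}
w(\Omega_k(CN^{-2}))\ll_CL^{-1}+L^{-2}N^{-2}N^5\ll N^{-1+\epsilon}.\qedhere
\end{equation*}
\end{proof}

\end{document}
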